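\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Img}{{\rm Im}\,}
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\partial}
\begin{document}

\begin{center}
{\Large\bf On finite-action solitons between\\[2mm] noncommutative vacua}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We study the compact scalar field on the noncommutative plane times a line.
We prove that every nonzero topological sector contains a smooth localized
soliton of least action, and that these solitons are strictly bound.
This holds at every noncommutativity $\theta>0$, with or without the
sine-Gordon potential, and no symmetry of the field is assumed.
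With the potential the least action is asymptotically linear in the charge
$Q$, with the domain wall tension as the coefficient. Without it the least
action is of order $|Q|^{1/2}\ln|Q|$.
\end{abstract}

1. Noncommutativity supplies a length scale, and so allows scalar solitons
which Derrick's argument forbids in ordinary space. At $\theta=\infty$ they
are built from projectors~\cite{gms}. For a real scalar with a polynomial
potential, Durhuus, Jonsson and Nest proved that radial solitons persist at
large $\theta$ and disappear at small $\theta$~\cite{djn}.
Gorsky, Makeenko and Selivanov~\cite{gms2} observed that for a compact scalar
the projector configurations are vacua. They introduced a topological charge
for fields interpolating between these vacua and gave one interpolating
solution. In that solution all eigenvalues of the field move together. The
unitary field is then an ordinary sine-Gordon kink times the unit operator,
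and both its action and its charge are infinite.

Instantons which move a single eigenvalue were written down by
Solovyov~\cite{sol} for the $\phi^4$ theory at $\theta=\infty$, where the
eigenvalues decouple. The known solitons of the noncommutative $U(1)$
sigma model on the plane~\cite{dlp} and the kinks of the integrable
noncommutative sine-Gordon model~\cite{lmppt} solve two-dimensional problems.
We know of no finite-action solution of nonzero charge in the
three-dimensional model of~\cite{gms2} at any finite $\theta$.

Here we prove that such solutions exist for all charges and all $\theta$, as
absolute minima of the action. The plan comes from the Skyrme model. There
Esteban~\cite{est} used concentration-compactness~\cite{lions} to reduce
existence to a strict binding inequality. Manton, Schroers and
Singer~\cite{mss}, following Skyrme, Castillejo and Kugler, derived
attraction from the product ansatz and the non-vanishing of the asymptotic
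field, under a restriction on the leading multipoles. In the present model
the interaction in the product ansatz can be computed exactly, and we obtain
the binding inequality with no restriction.

\bigskip
2. We first fix the setting and state the result. The coordinates obey
$[x,y]=-i$ and act in the Fock space of an annihilation operator $a$, with
level projectors $P_n$. A field is an operator $A(\tau)$ depending on the
Euclidean time. We put $X=(\tau,x,y)$ and $\p=(\p_\tau,\p_x,\p_y)$, where
$\p_x=-i[y,\cdot\,]$ and $\p_y=i[x,\cdot\,]$, and $\Delta=\p\cdot\p$.
The subscript $\perp$ refers to the plane. The Schatten norm at fixed $\tau$
is $|A|_p$, its $L^p$ norm in $\tau$ is $\|A\|_p$, and $\|A\|=\|A\|_2$.
For $p=\infty$ these are the operator norm and its supremum. We write
$A\in L^p$ if $\|A\|_p<\infty$, and
$$
\langle A\rangle=\int d\tau\,\Tr A,\qquad \Img A=(A-A^\dagger)/2i .
$$
For a unitary field $g$ let
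$$
u=g-1=-c+is,\qquad s=\Img g,\qquad c=u^\dagger u/2 .
$$
Up to the factor $\pi/\theta$, the action of~\cite{gms2} is
\beq\label{action}
S[g]=\|\p u\|^2+m^2\|u\|^2,\qquad m^2=2\theta .
\eeq
The theory without the potential is the case $m=0$, whatever $\theta$ is.

We use the standard Fourier analysis of operators~\cite{werner,folland}:
$$
\hat A(k)=\langle e^{-ik\cdot X}A\rangle,\qquad
A=\int\frac{d^3k}{(2\pi)^2}\hat A(k)e^{ik\cdot X},\qquad
\|A\|^2=\int\frac{d^3k}{(2\pi)^2}|\hat A|^2 .
$$
We have $|\hat A|\le\|A\|_1$ and $\|A\|_\infty\le C\|\hat A\|_{L^1}$.
Interpolation gives the Hausdorff--Young inequalities, by which the transform
and its inverse map $L^p$ to $L^{p/(p-1)}$ for $1\le p\le2$.
The translate $A^b$ by $b\in\R^3$ has transform $e^{-ik\cdot b}\hat A$.
Translations preserve products and norms.

Let $\psi_z$ be the coherent state centred at $z\in\R^2$, so that
$\int d^2z\,|\psi_z\rangle\langle\psi_z|=2\pi$. The symbol
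$\tilde A(r)=(\psi_z,A(\tau)\psi_z)$ is an ordinary function of
$r=(\tau,z)$. For real $k$ and $\kappa$ it obeys
\beq\label{symbol}
\begin{split}
\int d^3r\,e^{-ik\cdot r}\tilde A&=2\pi e^{-k_\perp^2/4}\hat A(k),\\
\int d^3r\,e^{2\kappa\cdot r}|A^\dagger\psi_z|^2
&=2\pi e^{\kappa_\perp^2}\|e^{\kappa\cdot X}A\|^2 .
\end{split}
\eeq

Call a field \emph{finite} if it is a smooth, compactly supported function of
$\tau$ with values in a fixed finite block of Fock space matrices. Let
$\cX_m$ be the Hilbert space of fields with $(k^2+m^2)^{1/2}\hat A\in L^2$.
Finite fields are dense among Schwartz fields, and hence in $\cX_m$.
For unit vectors $\psi,\psi'$ the function
$\chi(k_\perp)=(\psi,e^{ik_\perp\cdot X}\psi')$ obeys $|\chi|\le1$ and
$\int|\chi|^2d^2k_\perp=2\pi$. The Cauchy--Schwarz inequality therefore gives
$$
|(\psi,A(\tau)\psi')|^2\le\|\p A\|^2\int\frac{d^3k}{(2\pi)^2}
\frac{|\chi|^2}{k^2}
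=\frac{\|\p A\|^2}{4\pi}\int d^2k_\perp\frac{|\chi|^2}{|k_\perp|} .
$$
The last integral is at most that of $1/|k_\perp|$ over the disc of area
$2\pi$, so
\beq\label{sob}
\|A\|_\infty^2\le2^{-1/2}\|\p A\|^2 .
\eeq
This inequality has no commutative counterpart. Together with the Leibniz
rule it makes $\cX_m$ a Banach algebra. Its elements are compact operators,
norm continuous in $\tau$ and tending to zero as $\tau\to\pm\infty$.
Our configuration space is the group of loops
$$
\cG_m=\{g\ \hbox{unitary}:\ g-1\in\cX_m\} .
$$
For $m>0$ it does not depend on $m$ and consists of all unitary fields of
finite action.

Finite loops, those with $g-1$ finite, are dense in $\cG_m$. Indeed, take
finite fields $v_n\to u$. Then $T_n=(1+v_n)^\dagger(1+v_n)-1\to0$ in $\cX_m$,
and the binomial series shows that $(1+v_n)(1+T_n)^{-1/2}$ is a finite loop
converging to $g$. On a finite loop the charge of~\cite{gms2}, normalized as
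$$
Q(g)=\frac1{2\pi i}\langle g^\dagger\p_\tau g\rangle ,
$$
is the winding number of $\det g$. If $\|g-g'\|_\infty<2$, then
$g^\dagger g'$ has a continuous logarithm vanishing at both ends, so the two
charges agree. Thus $Q$ extends to a locally constant integer on $\cG_m$.
It is additive under products and invariant under translations. It changes
sign under $g\to g^\dagger$ and under $\tau\to-\tau$. Moreover
\beq\label{gap}
Q(g)\ne0\quad\Longrightarrow\quad\|u\|_\infty=2,\qquad S[g]\ge4\sqrt2 .
\eeq

The vacua of~\cite{gms2} are $\phi=2\pi\sum m_nP_n$ with integer $m_n$, and
all of them have $g=e^{i\phi}=1$. Suppose that finitely many $m_n$ are
nonzero. A path $\phi=\sum\alpha_n(\tau)P_n$ which moves these levels from
$0$ to $2\pi m_n$ is a loop of charge $\sum m_n$. Loops of equal charge are
homotopic, since $\pi_1(U(N))=\mathbb{Z}$. So the tunnelling problem is to find
$$
E_m(Q)=\inf\{S[g]:\ g\in\cG_m,\ Q(g)=Q\} .
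$$

\medskip\noindent
{\bf Theorem.} {\it Let $m\ge0$ and let $Q$ be a nonzero integer.

{\rm(a)} The infimum $E_m(Q)$ is attained, and every minimizer is a smooth
solution of the field equation. Every minimizing sequence has a subsequence
which, after translations, converges in $\cX_m$.

{\rm(b)} $E_m(Q_1+Q_2)<E_m(Q_1)+E_m(Q_2)$ for all nonzero $Q_1,Q_2$.

{\rm(c)} If $m>0$, a minimizer has $e^{\kappa\cdot X}u$ and
$e^{\kappa\cdot X}\p u$ in $L^2$ for all $|\kappa|<m$. If $m=0$, it has
$u\in L^2$ and the dipole tail $\hat s(k)=2\pi iQk_\tau/k^2+o(1/|k|)$ as
$k\to0$.

{\rm(d)} Put $\mathcal{L}(Q)=|Q|^{1/2}(1+\ln|Q|)$. There are absolute
constants $C_1,C_2>0$ such that}
\beq\label{bounds}
\max\{16m|Q|,\ C_1\mathcal{L}(Q)\}\le E_m(Q)\le16m|Q|+C_2\mathcal{L}(Q) .
\eeq

\bigskip
3. We begin the proof with the action of a product. The two Hermitian
currents of a loop are
$$
L=-ig^\dagger\p g=\p s+W,\qquad L'=-i\p g\,g^\dagger=\p s+W',
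$$
where $W=\Img(u^\dagger\p u)$ and $W'=\Img(\p u\,u^\dagger)$.
If $u\in L^2$, then
\beq\label{moment}
\hat W(0)=\hat W'(0)=\Img\langle u^\dagger\p u\rangle=(2\pi Q,0,0) .
\eeq
By density it suffices to check this on finite loops. There
$\langle\p s\rangle=0$ and $\langle L_\tau\rangle=2\pi Q$. Also
$\Tr g^\dagger[y,g]=\Tr y(u+u^\dagger+uu^\dagger)=0$, and likewise for $x$.

Since $\p(g_1g_2)=ig_1(L_1+L_2')g_2$ and
$g_1g_2-1=g_1(u_2-u_1^\dagger)$, we have exactly
\beq\label{product}
\begin{split}
S[g_1g_2]&=S[g_1]+S[g_2]+2I(g_1,g_2),\\
I(g_1,g_2)&=\langle L_1\cdot L_2'\rangle+m^2\langle s_1s_2-c_1c_2\rangle .
\end{split}
\eeq
The function $I(b)=I(g_1,g_2^b)$ is given by
\beq\label{phi}
\begin{split}
I(b)&=\int\frac{d^3k}{(2\pi)^2}\Phi(k)e^{-ik\cdot b},\\
\Phi(k)&=\hat L_1(-k)\cdot\hat L_2'(k)
+m^2\hat s_1(-k)\hat s_2(k)-m^2\hat c_1(-k)\hat c_2(k) .
\end{split}
\eeq
As $\Phi\in L^1$, $I(b)$ is continuous and tends to zero at infinity. Hence
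\beq\label{sub}
E_m(Q_1+Q_2)\le E_m(Q_1)+E_m(Q_2) .
\eeq
All these infima are finite, since every charge is carried by a finite loop.

Now let $g$ minimize $S$ in its sector. Take $g_1=g$ and
$g_2=e^{i\epsilon\eta}$ in Eq.(\ref{product}), with $\eta$ finite and
Hermitian. The term linear in $\epsilon$ gives the field equation
$\p\cdot L=m^2s$ of~\cite{gms2}. The loop $g^\dagger$ is also a minimizer,
so $\p\cdot L'=m^2s$ as well. Using $\p g=igL$ we obtain
\beq\label{fe}
(m^2-\Delta)u=-N,\qquad N=\p u\cdot g^\dagger\p u+\tfrac12m^2u^2\in L^1,
\eeq
and
\beq\label{source}
(m^2-\Delta)s=J,\qquad J=\p\cdot W=\p\cdot W'=-\Img N .
\eeq

After a Fourier transform in the plane only, $(m^2-\Delta)^{-1}$ has the
kernel
\beq\label{green}
\frac{e^{-\omega|\tau-\sigma|}}{2\omega},\qquad \omega=(m^2+k_\perp^2)^{1/2}.
\eeq
The kernels of $\p_j(m^2-\Delta)^{-1}$ are thus bounded by $1/2$. Since
$|N|_2\le|N|_1$ is integrable, $|\p u(\tau)|_2$ is bounded. Hence $N\in L^2$
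and $\p^2u\in L^2$. Suppose that the derivatives of $u$ of orders
$1,\dots,n$ are in $L^2$, with $n\ge2$. Those of order below $n$ are bounded
by Eq.(\ref{sob}), so $\p^{n-1}N\in L^2$ and $\p^{n+1}u\in L^2$. Therefore
all derivatives of $u$ lie in $\cX_1$, and the minimizer is smooth.

Finally, for two minimizers we insert $L=\p s+W$, $L'=\p s+W'$ and
$\hat s=\hat J/(k^2+m^2)$ into Eq.(\ref{phi}). The result is
\beq\label{pole}
\Phi(k)=-\frac{\hat J_1(-k)\hat J_2(k)}{k^2+m^2}
+\hat W_1(-k)\cdot\hat W_2'(k)-m^2\hat c_1(-k)\hat c_2(k) .
\eeq

\bigskip
4. Next we find how a minimizer behaves at large distances, which proves
part (c).

Let $m=0$. By Eq.(\ref{fe}), $|\hat u|\le C/k^2$. So the part of $u$ with
$|k|<1$ is in $L^{7/2}$ by Hausdorff--Young. The part with $|k|>1$ is in
$\cX_1\subset L^2\cap L^\infty$. Hence $u\in L^{7/2}$.

Suppose now that $u\in L^p$ with $p\ge2$. Then $W\in L^q$ with
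$1/q=1/p+1/2$. We have $\hat s=ik\cdot\hat W/k^2$, and $1/|k|$ is locally in
$L^t$ for $t<3$. The H\"older and Hausdorff--Young inequalities give
$s\in L^{\bar p}$ for all $\bar p\ge2$ with $1/\bar p<1/p+1/6$. Also
$c\in L^{p/2}\cap L^\infty$. This allows the steps $1/p=2/7\to3/7\to1/2$.
Thus $u\in L^2$, so $\hat W$ and $\hat W'$ are bounded and continuous.
Eq.(\ref{moment}) now gives the dipole tail.

Let $m>0$. We adapt Agmon's weighted estimate~\cite{agmon}. Fix
$|\kappa|<m$ and put
$$
\xi=\kappa\cdot X,\qquad F(\xi)=n\tanh(\xi/n),\qquad w=e^{F(\xi)},\qquad v=wu .
$$
Then $\p w=\kappa F'(\xi)w$. Pairing Eq.(\ref{fe}) with $w^2u$ gives
$$
\|\p v\|^2+(m^2-\kappa^2)\|v\|^2\le|\langle v^\dagger wN\rangle| .
$$
Here $wN=i(w\p u)\cdot L+m^2vu/2$ and $w\p u=\p v-\kappa F'v$. By cyclicity
of the trace,
\beq\label{agmon}
\|\p v\|^2+(m^2-\kappa^2)\|v\|^2\le C(\|v\|+\|\p v\|)\sum_B\|vB\| ,
\eeq
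where $B$ runs over $u$ and the components of $L$.

Let $\Pi_R$ be the spectral projector for $|\xi|\le R$. Each $B$ lies in
$\cX_1$, so it is compact, continuous in $\tau$ and vanishes at infinity.
Hence $\|(1-\Pi_R)B\|_\infty\to0$ as $R\to\infty$. For $R'>R$, the spectral
representation of $\xi$ shows that
$$
\|v\Pi_R\|\le\|\Pi_{R'}v\|+\|(1-\Pi_{R'})v\Pi_R\|
\le e^{R'}\|u\|+\frac{\|[\xi,v]\|}{R'-R} ,
$$
and $\|[\xi,v]\|\le|\kappa|\,\|\p v\|$. Choosing first $R$ and then $R'$, we
get
$$
\|vB\|\le\epsilon(\|v\|+\|\p v\|)+C_\epsilon\|u\|
$$
for any $\epsilon>0$, uniformly in $n$. By Eq.(\ref{agmon}), $\|v\|+\|\p v\|$
is bounded uniformly in $n$. Fatou's lemma completes the proof of (c).

The same estimate holds for $g^\dagger$. Let $\rho(r)$ be the sum of
$|A\psi_z|^2$ over $A=u,u^\dagger,\p_ju,\p_ju^\dagger$, and let
$$
\Omega=\Big\{\kappa\in\R^3:\ \int d^3r\,e^{\kappa\cdot r}\rho(r)<\infty\Big\}.
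$$
This set is convex, and by Eq.(\ref{symbol}) it contains the ball
$|\kappa|<2m$. The symbols of the quadratic fields $c,W,W',J$ are bounded by
$C\rho$. Their Fourier transforms are therefore holomorphic when $\Img k$ is
in the interior of $\Omega$.

The numbers $\hat J(i\kappa)$ with $|\kappa|=m$ are the amplitudes of the
Yukawa tail. We now show that a soliton must have such a tail:
\beq\label{tail}
u\ne0\quad\Longrightarrow\quad
\hat J(i\kappa)\ \hbox{is not identically zero on the sphere}\ |\kappa|=m .
\eeq
Let $\lambda_*\ge m$ be the supremum of those $\lambda$ for which
$e^{\lambda|\tau|}u$ and $e^{\lambda|\tau|}\p u$ are in $L^2$.

We first prove that $\lambda_*<\infty$, by a convexity argument in the spirit
of~\cite{an}. Let $f(\tau)=|u|_2^2=2\Tr c$. Invariance under shifts of $\tau$
implies that $|\p_\tau u|_2^2-|\p_\perp u|_2^2-m^2f$ is constant. This
quantity is integrable, so it vanishes. From $N=-gL\cdot L+m^2u^2/2$ and
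$u^\dagger g=c-is$ we find
$$
\Real\Tr u^\dagger N=-\Tr c\,(L\cdot L+m^2c)\ge-f\,|\p_\tau u|_2^2 ,
$$
because $|c|_\infty\le f/2$ and $\Tr(L\cdot L+m^2c)\le2|\p_\tau u|_2^2$.
We also have $f'^2\le4f|\p_\tau u|_2^2$. Wherever $0<f<2$, Eq.(\ref{fe})
therefore gives
$$
f''=4|\p_\tau u|_2^2+2\Real\Tr u^\dagger N\ge(1-f/2)\,f'^2/f .
$$
So $G(f(\tau))$ is convex there, where $G'(f)=e^{f/2}/f$. Note that
$G(f)=\ln f+O(1)$ for $0<f<2$. Choose $\tau_0$ with $f(\tau_0)>0$ and $f<2$
on $[\tau_0,\infty)$. A convex function lies above its tangent. Hence $f$
never vanishes on this half-line, and $\ln f\ge-C(1+\tau-\tau_0)$.
Thus $\lambda_*<\infty$.

Suppose now that $\hat J(i\kappa)=0$ for all $|\kappa|=m$. The points
$(\pm\lambda,0,0)$ with $0\le\lambda<2\lambda_*$ are interior to $\Omega$.
So the two functions $\hat J(\pm i\omega(k_\perp),k_\perp)$ are analytic in a
complex neighbourhood of the real disc $\omega(k_\perp)<2\lambda_*$. They
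vanish for small imaginary $k_\perp$, and hence on the whole disc:
\beq\label{zero}
\int d\sigma\,e^{\pm\omega\sigma}J(\sigma,k_\perp)=0
\qquad\hbox{for}\ \omega<2\lambda_* .
\eeq
Fix $0<\lambda<2\lambda_*$ and solve Eq.(\ref{source}) with the kernel
(\ref{green}). For $\omega\ge\lambda$ use
$e^{-\omega|\tau-\sigma|}\le e^{\lambda(|\sigma|-|\tau|)}$.
For $\omega<\lambda$ and $\tau>0$, Eq.(\ref{zero}) lets us replace the kernel
by $-\omega^{-1}\sinh\omega(\sigma-\tau)$ restricted to $\sigma>\tau$. The
case $\tau<0$ is symmetric. In all cases the kernels giving $s$ and $\p s$
are bounded by $Ce^{\lambda(|\sigma|-|\tau|)}$. Therefore
$$
|s(\tau)|_2+|\p s(\tau)|_2\le Ce^{-\lambda|\tau|}
\int d\sigma\,e^{\lambda|\sigma|}|J(\sigma)|_2 .
$$
The integral converges because $|J|_2\le C(|u|_2^2+|\p u|_2^2)$.

Furthermore $|c|_2+|\p c|_2\le C|u|_2(|u|_2+|\p u|_2)$, and the
one-dimensional Sobolev inequality gives $|u|_2\le Ce^{-\lambda|\tau|/2}$.
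So $e^{\lambda|\tau|}c$ and $e^{\lambda|\tau|}\p c$ are in $L^2$. Since
$u=-c+is$ and $\lambda<2\lambda_*$ was arbitrary, we get
$\lambda_*\ge2\lambda_*$. This is impossible, and Eq.(\ref{tail}) is proved.

\bigskip
5. We can now show that any two solitons attract. Let $g_1,g_2$ be minimizers
with nonzero charges $Q_1,Q_2$. We claim that
\beq\label{bind}
E_m(Q_1+Q_2)<E_m(Q_1)+E_m(Q_2) .
\eeq
Suppose not. Then Eq.(\ref{product}) forces $I(b)\ge0$ for all $b$. The
function $\Phi$ in Eq.(\ref{pole}) is bounded; for $m=0$ this follows from
$\hat J=ik\cdot\hat W=ik\cdot\hat W'$. Hence
$\int d^3b\,I(b)e^{-\epsilon b^2}\le C\sup|\Phi|$ for all $\epsilon>0$. Being
nonnegative, $I$ is integrable, and
\beq\label{char}
2\pi\Phi(k)=\int d^3b\,I(b)e^{ik\cdot b}
\eeq
extends continuously to all real $k$.

For $m=0$ this is already a contradiction. By Eqs.(\ref{moment}) and
(\ref{pole}),
$$
\Phi(k)=4\pi^2Q_1Q_2\Big(1-\frac{k_\tau^2}{k^2}\Big)+o(1),\qquad k\to0 ,
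$$
which has no limit at the origin.

For $m>0$ we use a second minimizer of charge $Q_2$, namely
$\check g_2(\tau)=g_2(-\tau)^\dagger$. Its interaction $\check I(b)$ with
$g_1$ must also be nonnegative and integrable. Its source has the transform
$-\hat J_2(-k_\tau,k_\perp)$. Hence the pole terms of $\Phi$ and
$\check\Phi$ cancel identically on the plane $k_\tau=0$.

We need a classical fact (\cite{lukacs}, Theorem 7.1.1). If the Fourier
transform of a finite positive measure $\mu$ on the line continues
holomorphically to the strip $|\Img t|<t_0$, then
$\int e^{\lambda b}d\mu(b)<\infty$ for $|\lambda|<t_0$.
We apply it to one-dimensional marginals, using the holomorphy found in
Section 4. For any unit vector $e$, the function $\Phi(te)$ is holomorphic
for $|\Img t|<m$. If $e_\tau=0$, then $(\Phi+\check\Phi)(te)$ is holomorphic
for $|\Img t|<2m$. Since $0\le I\le I+\check I$, the integral
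$\int d^3b\,I(b)e^{\kappa\cdot b}$ converges on both sets
$$
\{|\kappa|<m\}\qquad\hbox{and}\qquad\{\kappa_\tau=0,\ |\kappa|<2m\} .
$$
By H\"older's inequality it converges on their convex hull $K$. Thus
Eq.(\ref{char}) continues $\Phi$ holomorphically to all $k$ with $\Img k$ in
the interior of $K$. By the identity theorem, Eq.(\ref{pole}) multiplied by
$k^2+m^2$ remains true there.

The interior of $K$ contains the equator of the sphere $|\kappa|=m$.
Setting $k=i\kappa$, we find
$$
\hat J_1(-i\kappa)\,\hat J_2(i\kappa)=0
$$
on an open part of that sphere. Both factors are real analytic on the sphere,
so one of them vanishes on all of it. This contradicts Eq.(\ref{tail}) and
proves Eq.(\ref{bind}).

\bigskip
6. We turn to existence. Let $g_n=1+u_n$ be a minimizing sequence of charge
$Q\ne0$. We first extract a nontrivial limit. For $A\in\cX_0$ put
$A_t=e^{t\Delta}A$. The inequality
$\sup_\tau|B|_2^2\le\|B\|\,\|\p_\tau B\|$, applied to $B=A-A_t$, and
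Eq.(\ref{sob}) give
\beq\label{heat}
\|A-A_t\|_\infty\le t^{1/4}\|\p A\|,\qquad
\|\p A_t\|_\infty\le Ct^{-1/2}\|\p A\| .
\eeq
By Eq.(\ref{gap}) there is a fixed $t>0$ with $\|(u_n)_t\|_\infty\ge1$ for
all $n$.

The Calder\'on--Vaillancourt theorem bounds the norm of an operator by a
constant times the largest of the suprema of finitely many derivatives of its
Weyl symbol~\cite{folland}. So, along a subsequence, one fixed derivative of
the Weyl symbol of $(u_n)_t$ is bounded away from zero at some points of
$\R^3$. Translate these points to the origin. The value in question is a
constant times $\int d^3k\,k^\alpha e^{-tk^2}\hat u_n$, for a multi-index
$\alpha$. This is a continuous linear functional on $\cX_m$. Hence a further
subsequence converges weakly in $\cX_m$ to some $u\ne0$.

The limit $g=1+u$ is unitary. To see this, fix $\tau$ and a Fock basis vector
$\psi$, and let $A$ run over a bounded subset of $\cX_m$. By
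Eqs.(\ref{sob}) and (\ref{heat}), the vectors $A_t\psi$ and
$aA_t\psi=[a,A_t]\psi+A_ta\psi$ are bounded. Since $a^\dagger a$ has compact
resolvent, the vectors $A_t\psi$ form a precompact set. By Eq.(\ref{heat})
the map $A\mapsto A(\tau)\psi$ is then compact. Therefore
$g_n(\tau)\to g(\tau)$ and $g_n(\tau)^\dagger\to g(\tau)^\dagger$ strongly
for every $\tau$, and $g\in\cG_m$.

Put $h_n=g^\dagger g_n$. The fields $h_n-1$ are bounded in $\cX_m$ and tend
to zero strongly, with their adjoints, at each $\tau$. So they tend to zero
weakly in $\cX_m$. For $T\in L^2$ we have $h_n^\dagger T\to T$ in $L^2$ by
dominated convergence. Hence
$$
\langle T\,\p h_n\,h_n^\dagger\rangle=\langle h_n^\dagger T\,\p h_n\rangle\to0 .
$$
It follows that $I(g,h_n)\to0$, that is,
$$
S[g_n]=S[g]+S[h_n]+o(1) .
$$
Let $q=Q(g)$, so that $Q(h_n)=Q-q$. Then $E_m(Q)\ge S[g]+E_m(Q-q)$.
Comparison with Eq.(\ref{sub}) yields
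\beq\label{split}
S[g]=E_m(q),\qquad E_m(Q)=E_m(q)+E_m(Q-q) .
\eeq
Since $g\ne1$ and $E_m(0)=0$, the charge $q$ is nonzero.

We now argue by induction on the integer part of $E_m(Q)/(4\sqrt2)$. Suppose
that $q\ne Q$. By Eqs.(\ref{gap}) and (\ref{split}),
$E_m(Q-q)\le E_m(Q)-4\sqrt2$. By the induction hypothesis, $E_m(Q-q)$ is
attained. Then Eq.(\ref{bind}) contradicts Eq.(\ref{split}). Thus $q=Q$, the
loop $g$ is a minimizer, and $S[h_n]\to0$. So $g_n=gh_n\to g$ in norm, which
proves (a). Minimizers now exist in all sectors, and Eq.(\ref{bind})
gives (b).

\bigskip
7. It remains to estimate the least action. We may take $Q>0$. In this
section all constants are absolute.

For the upper bound let $U(t)=\exp(4i\arctan e^t)-1$ be the sine-Gordon kink.
It has $\int|U|^2=\int|U'|^2=8$. We let the first $Q$ levels tunnel, more
quickly near the edge:
$$
u=\sum_{j=1}^{Q}U(\tau/\epsilon_j)P_{Q-j},\qquad
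\epsilon_j=\min\{j/\sqrt Q,\ 1/m\},\qquad\epsilon_0=0 .
$$
This loop has charge $Q$. The time derivative and the potential contribute
$$
8\sum_j(\epsilon_j^{-1}+m^2\epsilon_j)\le16mQ+8\mathcal{L}(Q) .
$$
For a diagonal field $A=\sum A_nP_n$ we have
$|\p_\perp A|_2^2=2\sum(n+1)|A_{n+1}-A_n|^2$. The $L^2(d\tau)$ norm of
$\p_\epsilon U(\tau/\epsilon)$ is $C\epsilon^{-1/2}$, and
$U(\tau/\epsilon)\to0$ in $L^2$ as $\epsilon\to0$. So the gradient term is at
most
$$
CQ\sum_{j=1}^Q(\sqrt{\epsilon_j}-\sqrt{\epsilon_{j-1}})^2
\le C\sqrt Q\sum_{j=1}^Q\frac1j\le C\mathcal{L}(Q) .
$$
This proves the upper bound in Eq.(\ref{bounds}).

By density, it suffices to prove the lower bounds for finite loops. For
$n\ne0$ the quantity $\Tr g^nL_\tau$ is a total derivative. By uniform
approximation, $\langle F(g)L_\tau\rangle$ equals $2\pi Q$ times the mean of
$F$, for every continuous function $F$ on the unit circle. The mean of
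$|\zeta-1|$ is $4/\pi$. Hence
$$
8Q\le\|u\|\,\|\p_\tau u\|,\qquad S\ge2m\|u\|\,\|\p_\tau u\|\ge16mQ .
$$

To obtain the logarithm we pass to a commutative field. We then cover its
vortex cores by cubes, as is usual in Ginzburg--Landau theory~\cite{bbh}.
For $\ell\ge1$ let
$$
w=1+e^{\ell^2\Delta}u,\qquad V=\tilde w,\qquad
D(\ell)=\ell^{-2}\int d^3r\,(1-|V|^2)^2 .
$$
The field $w$ is a Gaussian average of translates of $g$. So
$\|w\|_\infty\le1$ and $\|\p w\|_\infty\le C/\ell$. Consequently $V-1$ is a
Schwartz function with
$$
|V|\le1,\qquad|\nabla V|\le C/\ell,\qquad\int d^3r\,|\nabla V|^2\le2\pi S .
$$
By Eqs.(\ref{symbol}) and (\ref{moment}) and the bound
$1-e^{-k_\perp^2/2-2\ell^2k^2}\le C\ell|k|$,
\beq\label{flux}
\Big|4\pi^2Q-\Img\!\int d^3r\,\bar V\p_\tau V\Big|\le C\ell S .
\eeq

To estimate $D$, write
$$
1-|V|^2=(\psi_z,(1-w^\dagger w)\psi_z)+|(w-V)\psi_z|^2 .
$$
For the first term we use $\|1-w^\dagger w\|\le2\|g-w\|$. For the second,
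note that $(w-V)\psi_z$ is orthogonal to $\psi_z$. The shifted number
operator which annihilates $\psi_z$ is at least $1$ on such vectors. Hence the
second term is at most $|[a,w]\psi_z|^2$. This is bounded by $C/\ell^2$, and
its integral is at most $CS$. Therefore
$$
D(\ell)\le C\ell^{-2}\|g-w\|^2+C\ell^{-4}S .
$$
It follows that $D(\ell)\le CS$. Since
$\int_0^\infty(1-e^{-\ell^2k^2})^2\ell^{-3}d\ell=Ck^2$, it also follows that
$\int_1^\infty D(\ell)\,d\ell/\ell\le CS$. Given $\Lambda\ge2$, we can thus
choose $\ell\in[1,\Lambda]$ with $D\le CS/\ln\Lambda$.

Fix a smooth function $\beta$ on $[0,1]$ with $\beta(t)=1/t$ for $t\ge1/4$.
Put
$$
Y=\beta(|V|^2)\,\Img(\bar V\nabla V),\qquad Z=\nabla\times Y .
$$
Since $|1-\beta(t)|\le C(1-t)$, replacing $\Img(\bar V\p_\tau V)$ by $Y_\tau$
in Eq.(\ref{flux}) costs at most $C\ell\sqrt{DS}\le C\ell S$.
Where $|V|>1/2$, the field $Y$ is locally the gradient of the phase of $V$.
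So $Z$ is supported in the set $|V|\le1/2$, and
$|Z|\le C|\nabla V|^2\le C/\ell^2$.

Take a cubic grid of side $\delta\ell$, with $\delta$ a small absolute
constant. On each closed cube which meets the set $|V|\le1/2$ we then have
$|V|\le3/4$. There are at most $CD/\ell$ such cubes. Consider a connected
component of their union, made of $M_i$ cubes. The restriction of $Z$ to it
is smooth, compactly supported and divergence free, so it has zero integral.
The diameter of the component and the integral of $|Z|$ over it are both at
most $CM_i\ell$. Therefore
$$
\Big|\int d^3r\,Y\Big|=\frac12\Big|\int d^3r\,r\times Z\Big|
\le C\sum_i(M_i\ell)^2\le CD^2 .
$$
Together with Eq.(\ref{flux}) this gives
$$
Q\le C\Big(\frac S{\ln\Lambda}\Big)^2+C\Lambda S .
$$
With $\Lambda=2Q^{1/4}$ we obtain
$S\ge C^{-1}\min\{Q^{1/2}\ln\Lambda,\ Q^{3/4}\}\ge C_1\mathcal{L}(Q)$.
The proof of the theorem is complete.

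\bigskip
8. We have shown that each nontrivial class of paths between projector vacua
of finite rank contains a localized soliton of least action, at every value
of the noncommutativity. In contrast with the radial solitons of~\cite{djn},
there is no critical $\theta$.

The solitons also survive as $\theta\to0$, in the rescaled coordinates. Let
$u_0$ be a minimizer for $m=0$. It lies in $L^2$ by part (c), so
$$
E_0(Q)\le E_m(Q)\le E_0(Q)+m^2\|u_0\|^2 .
$$
Minimizers with $m\to0$ thus form a minimizing sequence for $E_0(Q)$. By part
(a), a subsequence of their translates converges in $\cX_0$ to a soliton of
the pure sigma model.

For $m>0$, Eq.(\ref{bounds}) shows that $E_m(Q)/(16m|Q|)\to1$ as
$|Q|\to\infty$ or as $\theta\to\infty$. The number $16m$ is the action per
Fock state of the uniform kink of~\cite{gms2}. For $m=0$ the growth
$|Q|^{1/2}\ln|Q|$ is that of a vortex ring enclosing the area $2\pi|Q|$, as
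for rings of large momentum in a superfluid~\cite{bos}. Here the inequality
(\ref{sob}) prevents the ring from shrinking away. We have not determined the
constant in this last law, nor whether the minimizers are unique up to
symmetries or diagonal in a Fock basis.

\end{document}
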